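# Chaos in the Boros–Moll map and the attractors that precede it

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Boros–Moll map is the planar part of a Landen transformation for rational integrals of degree six. Gardini, Mañosa and Sushko embedded it as the member $h=5$ of a family $G_h$ and described numerically how its chaotic region is created. We prove that every $G_h$ with $h\le5$ has entropy at least $\log2$ and cycles of all periods $n\ge3$. For $h=5$ we find an unbounded set on which the map is chaotic in the sense of Devaney, and near each point of which every open set eventually covers the whole invariant region. We prove that this region is destroyed for all $h\ne5$ close to $5$. However, the route does not end with a chaotic repellor alone, as had been reported: attracting cycles of all large periods, and chaotic attractors, exist for parameters accumulating at $h=5$ from above.

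## 1. Introduction

We consider the planar maps
$$G_h(x,y)=\left(\frac{h(x+y)+xy+9}{z^{4/3}},\ \frac{x+y+6}{z^{2/3}}\right),\qquad z=x+y+2,\tag{1}$$
where cube roots are real. The map $G=G_5$ is due to Boros and Moll [BM]. It gives the evolution of $(a,b)$ under a change of coefficients that preserves
$$\int_0^\infty\frac{ct^4+dt^2+e}{t^6+at^4+bt^2+1}\,dt .$$
Chamberland and Moll [ChM] showed that the fixed point $P_1=(3,3)$ attracts exactly the points for which this integral converges. The remaining points form the closure of an unbounded region $\Omega$, whose boundary $\Gamma$ contains a saddle $P_2$.

Little has been proved about the dynamics in $\Omega$. Moll [Mo] conjectured that all its orbits are dense. Gasull, Llorens and Mañosa [GLM] disproved this by showing, with computer algebra, that $G$ has four 3-cycles. They also showed that it has no 2-cycle, and gave numerical evidence of homoclinic orbits.

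Gardini, Mañosa and Sushko [GMS] introduced the family (1) and followed its bifurcations numerically as $h$ decreases to $5$. They concluded that the invariant chaotic region is peculiar to $h=5$, and that $P_1$ is the only attractor for $5<h<\widetilde h\simeq5.032$. They also pointed out that chaos in $G$ had not been proved. We know of no earlier proof of positive entropy, or of a cycle of period greater than three.

We prove three theorems, without computer assistance. Let $\operatorname{ent}(G_h)$ be the supremum of the topological entropies of $G_h$ on compact invariant subsets of $\{z\ne0\}$. Let $L_n$ be the Lucas numbers $1,3,4,7,\dots$

**Theorem A.** *Let $h\le5$. For every $n\ge3$, the map $G_h$ has a cycle of minimal period $n$, and $G_h^n$ has at least $2^n-L_n$ fixed points. Moreover $\operatorname{ent}(G_h)\ge\log2$, and $\liminf_{h\downarrow5}\operatorname{ent}(G_h)\ge\log 2$.*

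Together with [GLM], this shows that the set of minimal periods of $G$ is exactly $\mathbb N\setminus\{2\}$.

Let $\mathcal P$ be the set of $p\in\Omega$ such that $G^k(p)=(-5,-5)$ and $\det DG^k(p)\ne0$ for some $k\ge0$. Let $J$ be its closure. The image of a set under $G^n$ will mean the image of the part where $G^n$ is defined.

**Theorem B.** *The set $J$ is unbounded and $G(J)=J$. If $\mathcal N$ is an open set meeting $J$, then for all large $n$:*

*(a) $G^n(\mathcal N)\supset\overline\Omega$ and $G^n(\mathcal N\cap J)=J$;*

*(b) $\mathcal N\cap J$ contains a snap-back repellor of $G^n$ whose unstable set is $\overline\Omega$.*

*Either $J=\overline\Omega$ or $J$ is nowhere dense.*

A snap-back repellor [Ma] is an expanding fixed point with a homoclinic orbit along which the map is a local diffeomorphism. Thus $G$ is mixing on $J$ and its periodic points are dense in $J$. The definition of $J$ and the final alternative are modelled on Julia sets.

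Let $\lambda\simeq7.07$ be the unstable multiplier of $P_2$, and let $P_1(h)$ be the continuation of $P_1$.

**Theorem C.** *(a) If $\mathcal N$ is an open set meeting $J$, then $\mathcal N$ meets the basin of $P_1(h)$ for all $h\ne5$ sufficiently close to $5$.*

*(b) There are constants $C_1,C_2>0$ and, for all large $n$, intervals $I_n\subset(5,\infty)$ with*
$$\operatorname{dist}(I_n,5)\sim C_1\lambda^{-n},\qquad |I_n|\sim C_2\lambda^{-2n},$$
*and the following properties. For $h$ in a subinterval of $I_n$, the map $G_h$ has an attracting cycle of minimal period $n$. For $h$ in another subset of $I_n$, it has a physical SRB measure. Both sets occupy a proportion of $I_n$ bounded below independently of $n$.*

Such a measure has a positive Lyapunov exponent and describes the orbits of a set of positive area. Part (a) is a rigorous form of the peculiarity observed in [GMS]. Part (b) disproves the statement made there about $5<h<\widetilde h$.

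The paper is organized as follows. Section 2 studies two inverse branches of the maps, proves Theorems A and B, and locates a homoclinic orbit of $P_2$. Section 3 unfolds this orbit and proves Theorem C. Section 4 lists what remains open. An Appendix contains the computations on rank-1 preimages.

## 2. General properties of map $G_h$ and chaos in the Boros–Moll map

### 2.1. Structure of the phase space of $G_5$

Let $s_1,s_2,s_3$ be the roots of $s^3-ys^2+xs-1$, so that $z=\prod(1+s_i)$. The discriminant is $-R$, where $R=4x^3+4y^3-x^2y^2-18xy+27$, and by [ChM]
$$R\circ G=\frac{(x-y)^2}{z^4}\,R.\tag{2}$$

The numbers $(1+s_i)^2/s_i$ have elementary symmetric functions $x+y+6$, $\ xy+5(x+y)+9$ and $z^2$. Hence the roots attached to $G(x,y)$ are $z^{-2/3}(1+s_i)^2/s_i$. This is the description of Landen transformations by their action on poles due to Hubbard and Moll [HM].

The set $\overline\Omega$ consists of the points for which some root is negative. There we can write
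$$(s_1,s_2,s_3)=(-e^{2u},-e^{2v},e^{2w}),\qquad u\ge v,\quad u+v+w=0,$$
and then
$$z=8\sinh u\sinh v\cosh w,\qquad y-x=8\cosh u\cosh v\sinh w.\tag{3}$$

Put $U=u-w$, $V=v-w$ and $\delta=U-V$, so that $3w=-U-V$. The coordinates $(U,V)$ identify $\overline\Omega$ with the half-plane $U\ge V$, smoothly in the interior. The origin corresponds to $O=(-1,-1)$. With bars denoting images under $G$,
$$\{e^{\bar U},e^{\bar V}\}=\left\{\frac{|\sinh u|}{\cosh w},\ \frac{|\sinh v|}{\cosh w}\right\}.\tag{4}$$

The cubic takes the values $-z$ at $s=-1$ and $-1$ at $s=0$. So the half-plane $H=\{z<0\}$ satisfies $\overline H\subset\overline\Omega$, and hence $H\subset\Omega$.

The curve $\Gamma$ is given by $u=v$. With $X=e^{2u}$ it is parametrized as $(X^2-2X^{-1},\,X^{-2}-2X)$. The function $E=\delta^2$ extends analytically across $\Gamma$, because it is an analytic function of $\cosh2\delta=(s_1^2+s_2^2)/(2s_1s_2)$.

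A small increment $dx$ splits the double root $-X$ according to $(s+X)^2\simeq-X^3dx/(1+X^3)$, and $(s+X)^2\simeq X^2E$. From this and (4) we obtain, on $\Gamma\setminus\{O\}$,
$$\partial_xE=-\frac{X}{1+X^3},\qquad D(E\circ G)=\coth^2u\;DE,\qquad \bar u=\frac13\log\frac{|\sinh u|}{\cosh2u}.\tag{5}$$
Every orbit in $\Gamma\setminus\{O\}$ stays in that set and converges to $P_2$ [GLM, Proposition 8].

**Lemma 1.** *The multipliers of $P_2$ are $\lambda=\tau^2$ and $\mu=(\tau-4)/3$, where $\tau\simeq2.659$ is the real root of $\tau^3-2\tau^2-\tau-2$. No relation $\lambda^i\mu^j=1$ holds with integers $(i,j)\ne(0,0)$.*

*Proof.* At $P_2$ we have $u<0$, and (5) gives $X^3+2X-1=0$. So $\tau=-\coth u=(1+X)/(1-X)$ solves the stated cubic. That equation is equivalent to $2\tau/(\tau^2+1)=\tau-2$, that is, to $\tanh2u=2-\tau$. By (5), $\lambda=\tau^2$ and $\mu=\frac13(\coth u-2\tanh2u)=(\tau-4)/3$.

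The cubic has no rational root. The norms of $\lambda$ and $\mu$ in $\mathbb Q(\tau)$ are $4$ and $-26/27$, which are multiplicatively independent. ∎

### 2.2. Cycles and entropy of $G_h$ for $h\le5$

The function $\beta(t)=4t^{-2}-t$ is a decreasing bijection from $(0,\infty)$ to $\mathbb R$. For $p=(x,y)$ put $t=\beta^{-1}(y)$ and
$$\Delta(p)=-4zt^4+t^2(t^2+4)(t-2)^2+4(5-h)(t^3+2).\tag{6}$$
When $\Delta\ge0$, the rank-1 preimages of $p$ in $H$ are
$$\phi(p)=\left(-1-\frac{t^3+\sqrt\Delta}2,\ -1-\frac{t^3-\sqrt\Delta}2\right)\tag{7}$$
and its mirror image $\psi(p)$ in the diagonal (see the Appendix). Both have $z=-t^3$.

For $h\le5$ we have $\Delta\ge0$ on $\overline H$ and $\Delta>0$ on $H$. So $\phi$ and $\psi$ map $\overline H$ continuously into $H$, and they send $H$ strictly above and strictly below the diagonal, respectively. A composition of these two maps will be called a *word*.

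**Lemma 2.** *For $h\le5$ the sets $\phi^3(\overline H)$ and $\psi\phi^2(\overline H)$ are bounded.*

*Proof.* Take $p_0\in\overline H$, put $p_j=\phi^j(p_0)$, and let $t_j$ be the value of $t$ at $p_j$. Since $z(p_2)=-t_1^3$, by (6) and (7) it suffices to bound $t_2$ and $t_1^3t_2^4$. We have
$$\beta(t_{j+1})=-1-\tfrac12t_j^3+\tfrac12\sqrt{\Delta(p_j)},\qquad \Delta(p_j)\ge t_j^4\big((t_j-2)^2-4z(p_j)\big).$$
Hence $\beta(t_{j+1})\ge-1-t_j^2$, which gives $t_{j+1}\le t_j^2+2$. This settles the case $t_1\le15$.

If $t_1>15$, then $-z(p_1)=t_0^3\ge(t_1-2)^{3/2}\ge3t_1$. Therefore $\Delta(p_1)\ge t_1^4(t_1+2)^2$ and $\beta(t_2)\ge t_1^2-1$. So $t_2<3/t_1$, and both quantities are again bounded. ∎

*Proof of Theorem A.* Let $h\le5$ and $n\ge3$. Exactly $L_n$ words of length $n$ have no two cyclically adjacent letters $\phi$. Any other word has a cyclic rotation $\chi\phi^2\Phi$ with $\chi\in\{\phi,\psi\}$. By Lemma 2 this rotation maps $\overline H$ into a bounded subset of itself, so it has a fixed point by Brouwer's theorem. Hence the original word has one too.

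The orbit of this fixed point lies in $H$, and its successive positions relative to the diagonal determine the word. We thus obtain $2^n-L_n$ distinct fixed points of $G_h^n$. The word $\psi\phi^{n-1}$ gives minimal period $n$.

By Lemma 2, some compact set $K\subset H$ contains in its interior the closures of the four sets $\chi'\chi\phi^2(\overline H)$, where $\chi,\chi'\in\{\phi,\psi\}$. For $n\ge4$, the $2^{n-2}$ words $\chi'\chi\phi^2\Phi$ of length $n$ map $K$ onto pairwise disjoint compact subsets of its interior. The set
$$\bigcap_{m\ge1}\ \bigcup\ \Phi_1\cdots\Phi_m(K),$$
where the $\Phi_i$ run over these words, is compact. On it $G_h^n$ has the full shift on $2^{n-2}$ symbols as a factor. So $\operatorname{ent}(G_h)\ge(1-2/n)\log2$ for every $n\ge4$.

For fixed $n$ and $h=5$, the construction involves finitely many compact sets on which $\Delta>0$. It therefore persists for $h$ close to $5$, which gives the last assertion. ∎

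### 2.3. The chaotic set of $G_5$

In the rest of Section 2 we take $h=5$. The maps $\phi$ and $\psi$ are then defined on all of $\overline\Omega$ and are smooth on $\Omega$ (see the Appendix).

For $p=(U,V)$, write the coordinates $(u,v,w)$ of $\phi(p)$ as $(\eta,-\xi,\omega)$. By (3), $\xi\ge\eta>0$ and $\omega=\xi-\eta$. Those of $\psi(p)$ are $(\xi,-\eta,-\omega)$. We regard $\xi,\eta,\omega$ as functions of $p$. By (4),
$$e^U=\frac{\sinh\xi}{\cosh\omega},\qquad e^V=\frac{\sinh\eta}{\cosh\omega}.\tag{8}$$
In the coordinates $(U,V)$ we have $\phi(p)=(2\eta-\xi,\,\eta-2\xi)$ and $\psi(p)=(2\xi-\eta,\,\xi-2\eta)$.

Writing (8) in exponentials gives
$$\tanh\xi\le e^U<e^\eta,\qquad \omega\ge\delta+\log(1-e^{-2\eta}),\tag{9}$$
$$U(\phi p)=-V(\psi p)=V+r,\qquad r=\log\frac{1+e^{-2\omega}}{1-e^{-2\eta}}>0.\tag{10}$$
Also $V(\phi p)=-U(\psi p)$ and $\delta(\phi p)=\delta(\psi p)=\xi+\eta$. In the maximum norm of the coordinates $(U,V)$, the Appendix shows that
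$$\|D\phi\|,\ \|D\psi\|\le9\min\left\{\coth\eta,\ \frac1{\coth\xi-1}\right\}.\tag{11}$$

**Lemma 3.** *(i) $U(\psi p)>U(p)$. Moreover $U(\psi^kp)/k\to\infty$ and $\delta(\psi^kp)\to\infty$, uniformly on $\overline\Omega$.*

*(ii) If $V(p)\ge0$, then $V(\psi^2p)\ge V(p)$.*

*(iii) Some word $\Phi_0$ maps $\overline\Omega$ into a compact subset of $\{V>0\}$.*

*Proof.* (i) By (9), $U(\psi p)=\eta+2\omega>U(p)+2\omega$. Also $U(\psi p)\ge\xi>0$, and $\sinh\xi\ge e^{U(p)}$ gives $\xi>U(p)+\log2$. Hence $U(\psi^kp)\ge(k-1)\log2$ for $k\ge1$.

Since $\delta(\psi p)=\xi+\eta>2U(p)$, also $\delta(\psi^kp)\to\infty$. By (9), $\omega(\psi^kp)\to\infty$, so the increments of $U(\psi^kp)$ tend to infinity. All these limits are uniform.

(ii) Let the subscripts $0$ and $1$ refer to $p$ and $\psi p$. By (10), $V(\psi^2p)=V(p)+r_0-r_1$. By (9), $\eta_1>U(\psi p)\ge\eta_0$, and so
$$\omega_1\ge\omega_0+2\eta_0+\log(1-e^{-2\eta_1})\ge\omega_0+\log(e^{2\eta_0}-1).$$
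The hypothesis and (8) give $\sinh\eta_0\ge1$. Hence $\omega_1\ge\omega_0$, and therefore $r_1\le r_0$.

(iii) We claim that $V>0$ on $\psi\phi\psi^k(\overline\Omega)$ for all large $k$. Otherwise there are points $q_k\in\phi\psi^k(\overline\Omega)$, with $k\to\infty$, at which $\xi\le2\eta$. By (i), $V(q_k)\to-\infty$ and $\delta(q_k)\to\infty$.

At $q_k$ we have $e^\delta=\sinh\xi/\sinh\eta\le2\cosh\eta$. So $\eta\to\infty$ and $r$ stays bounded. Then (10) gives $\xi-2\eta\to+\infty$, a contradiction.

By Lemma 2, $\phi^4(\overline\Omega)$ is relatively compact in $\overline\Omega$. We take $\Phi_0=\psi\phi\psi^k\phi^4$ with $k$ large. ∎

The next lemma is the key step. A long excursion towards infinity brings the entire region close to the singular point $O$.

**Lemma 4.** *Let $\Phi_j=\phi^3\psi^{2j}\Phi_0$ for $j\ge1$. As $j\to\infty$, we have $\Phi_j\to O$ uniformly on $\overline\Omega$, and $D\Phi_j\to0$ uniformly on compact subsets of $\Omega$.*

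*Proof.* Choose $\kappa>0$ such that $V\ge\kappa$ on $\Phi_0(\overline\Omega)$. For $p$ in this set put $p_k=\psi^kp$, $q_1=\phi p_{2j}$ and $q_2=\phi q_1$.

By Lemma 3 and (10), $U\ge\kappa$ at every $p_k$, and $U(q_1)>V(p_{2j})\ge\kappa$. So $\eta>\kappa$ at all these points. Applying (10) at $q_1$,
$$U(q_2)\le-U(p_{2j+1})+\log\frac2{1-e^{-2\kappa}}.$$
Hence $U(q_2)/j\to-\infty$ uniformly. By (9), $\xi(q_2)\to0$, so $\phi q_2\to O$. Finally, (9) and (11) give
$$\|D(\phi^3\psi^{2j})(p)\|\le(9\coth\kappa)^{2j+2}\,\frac9{e^{-U(q_2)}-1}\longrightarrow0 .\qquad∎$$

*Proof of Theorem B.* The maps $\phi$ and $\psi$ are smooth right inverses of $G$ on $\Omega$. So they preserve $\mathcal P$, and by continuity they preserve $J$. By Lemma 3(i), $\mathcal P$ is unbounded.

Take $p_*\in\mathcal P\cap\mathcal N$ with $G^k(p_*)=(-5,-5)$, and let $\iota$ be the corresponding local inverse of $G^k$. Let $D\subset\mathcal N\cap\Omega$ be a closed ball about $p_*$ in the coordinates $(U,V)$. By (7), $\phi(O)=(-5,-5)$. Lemma 4 shows that for all large $j$ and $e\in\{0,1\}$ the map
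$$f=\iota\circ\phi\,\Phi_j\,\phi^e$$
sends $\overline\Omega$ into the interior of $D$, with $\|Df\|\le\frac12$ on $D$. It satisfies $G^n\circ f=\mathrm{id}$, where $n$ takes every sufficiently large value as $j$ and $e$ vary. It also preserves $\mathcal P$ and $J$.

Since $f$ is injective, $\mathcal N\cap\mathcal P$ is infinite, so $J$ has no isolated points. As $G$ maps $\mathcal P\setminus\{(-5,-5)\}$ into $\mathcal P$, it follows that $G(J)\subset J$. The reverse inclusion follows from $\phi(J)\subset J$. Now $f(\overline\Omega)\subset\mathcal N$ and $f(J)\subset\mathcal N\cap J$ give (a).

The contraction $f$ has a fixed point $q\in D$, and $f^i(p)\to q$ for every $p\in\overline\Omega$. So $q$ belongs to $J$, is an expanding fixed point of $G^n$, and has unstable set $\overline\Omega$. One of the points $\phi^nq$, $\psi^nq$ differs from $q$; call it $q'$. Then $G^n(q')=q$, and the points $f^i(q')$ form a homoclinic orbit along which $G^n$ is a local diffeomorphism. This proves (b).

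If $J$ contains a nonempty open set, then (a) gives $J=\overline\Omega$. ∎

### 2.4. A homoclinic orbit of $P_2$ through the critical line

**Proposition 5.** *There are points $q\in\Omega$ on the local unstable manifold of $P_2$, arbitrarily close to $P_2$, and integers $N_1$ with the following properties.*

*(i) $G^{N_1}(q)=(x_c,x_c)$ with $-5<x_c<-1$, and the earlier iterates lie off the diagonal.*

*(ii) The derivative of $(y-x)\circ G^{N_1}$ along the local unstable manifold is nonzero at $q$.*

*Proof.* We use the coordinates $(\delta,w)$ with $w>0$, and put $\rho=\cosh w$. Then $|v|=(w+\delta)/2$ and $|u|=|w-\delta|/2$. By (4),
$$e^{3\bar w}=\frac{2\rho^2}{|\cosh\delta-\rho|}.\tag{12}$$
The saddle is the point $(0,w_0)$, where $e^{-w_0}$ is the real root of $X^3+2X-1$. In particular $e^{-w_0}>0.45$.

*Step 1: the unstable branch is a graph.* Call an initial arc of the unstable branch in $\Omega$ *flat* if it is a graph $w=W(\delta)$ whose slope $\sigma$ satisfies $|\sigma|<\frac13$. Short initial arcs are flat, because on them $w$ is a smooth function of $E=\delta^2$. Along a flat arc in the region $0<\delta<w$,
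$$\frac{d\bar U}{d\delta}=\frac{1+\sigma}2\coth|v|-\sigma\tanh w>0,\qquad 
\frac{d\bar V}{d\delta}=-\frac{1-\sigma}2\coth|u|-\sigma\tanh w<0 .$$
The difference of these derivatives exceeds $1$. Since $\bar\delta=\bar U-\bar V$ and $3\bar w=-\bar U-\bar V$, the image is a flat arc over a longer interval.

A flat arc in this region satisfies $\delta<w<\frac32w_0$. So the maximal flat arc must reach the line $\delta=w$, say at $\delta=\delta_*$. Let $\gamma$ be its part over $[0,\delta_*)$. As $\delta\uparrow\delta_*$ we have $u\to0$ and $\bar\delta\to\infty$. Hence $G(\gamma)$ is a flat arc over $[0,\infty)$ that extends $\gamma$. We denote it again by $w=W(\delta)$.

*Step 2: one estimate.* On $\gamma$ we have $e^w<0.45^{-3/2}$, so $\rho<2$. Also, (12) gives $e^{3\bar w}\ge2\rho^2/(\rho-1)\ge8$ on $\gamma$. So $w\ge\log2$ on $G(\gamma)$, and in particular $\tanh w\ge\frac35$ on $\gamma$. Therefore, on $\gamma$,
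$$e^{\bar U}=\frac{\sinh(w-|u|)}{\cosh w}\ge\tanh w-\sinh|u|\ge\frac35-2e^{\bar V}.$$

Consider the point of $G(\gamma)$ with $\delta=\delta_1$, where $\cosh\delta_1=15$, so that $29<e^{\delta_1}<30$. There $e^U(1+\frac2{29})>\frac35$, whence $e^U>\frac59$. Thus
$$e^{3W(\delta_1)}=e^{\delta_1-2U}<97.2<4.6^3,$$
and $\cosh W(\delta_1)<\frac52$.

*Step 3: the crossing.* Along the graph, let $F(\delta)=\cosh\delta-\rho-2\rho^2$. Then $F(\delta_*)<0<F(\delta_1)$, so $F$ has a zero $\delta_c\in(\delta_*,\delta_1)$. At this zero $\rho+2\rho^2<15$, that is, $\rho<\frac52$. The zero is simple:
$$F'(\delta_c)>(\cosh\delta_c-1)-\tfrac13\rho(1+4\rho)=\tfrac23(\rho^2+\rho)-1>0 .$$
By (12) and (3), the image of the graph crosses the diagonal $\bar w=0$ with nonzero speed. At the crossing,
$$x_c=1-2\cosh\bar\delta=1-\frac{\sinh^2u+\sinh^2v}{|\sinh u\sinh v|}=1-\frac{\rho\cosh\delta_c-1}{\rho^2}=-2\rho+\rho^{-2},$$
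which lies in $(-5,-1)$. We take for $q$ a preimage of high rank along $\gamma$. The iterates before the crossing have $w>0$, and $d\bar\delta/d\delta>0$ on $\gamma$. This gives (i) and (ii). ∎

## 3. Last stage of the route to chaos

Put $\varepsilon=h-5$. We use Sternberg's theorem with parameters [IY]. It states that a smooth family of local diffeomorphisms, with a hyperbolic nonresonant fixed point at one parameter value, is linearized near that point and that value by coordinates of any prescribed finite smoothness, jointly in the point and the parameter.

By Lemma 1 there are therefore $C^{10}$ coordinates $(a,b)$ near $P_2$, depending on $h$, in which
$$G_h(a,b)=(\mu_ha,\ \lambda_hb),\qquad|a|\le1,\ |b|\le2 .$$
We normalize them so that for $h=5$ the region $\Omega$ is $\{b>0\}$ and a point $q$ of Proposition 5 is $(0,1)$.

### 3.1. Role of the critical line

Let $c=(-1-4S,-1-4S)$ with $S>0$ and $S\ne1$. In the coordinates of Section 2.1 this is the point with $w=0$ and $\sinh^2u=S$. By (4), $G(c)$ is the point of $\Gamma\setminus\{O\}$ with $X^3=S$, so the orbit of $c$ converges to $P_2$.

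The next lemma determines, by a sum of Melnikov type, to which side of the stable manifold this orbit moves when $h$ varies.

**Lemma 6.** *For large $k$, the derivative at $h=5$ of the coordinate $b$ of $G_h^{k+1}(c)$ is positive if $S<1$ and negative if $S=64$.*

*Proof.* Let $S_k$ be the value of $\sinh^2u$ at $c_k=G^{k+1}(c)$. Let $\dot E_k$ be the derivative of $E(G_h^{k+1}(c))$ at $h=5$.

We have $\partial_hG_h=\big((z-2)z^{-4/3},0\big)$. A point with $\sinh^2u=\sinh^2v=\Sigma$ is mapped to the point of $\Gamma$ with $X=4\Sigma z^{-2/3}$. By (5), at such a point
$$\partial_h(E\circ G_h)=\frac{4\Sigma(2-z)}{z^2+64\Sigma^3}.$$
At $c$ we have $z=-8S$, and at $c_k$ we have $z=8S_k(1+2S_k)$. Using (5) once more,
$$\dot E_0=\frac{1+4S}{8S(1+S)},\qquad \dot E_{k+1}=\frac{1+S_k}{S_k}\dot E_k+\frac{g(S_k)}{8S_k},\qquad g(s)=\frac{1-4s-8s^2}{(1+s)(1+4s)}.$$

Put $\Pi_k=\prod_{j<k}S_j/(1+S_j)$, which decreases to $0$. Then $8\Pi_k\dot E_k$ converges to
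$$\mathcal M=\frac{1+4S}{S(1+S)}+\sum_{k\ge0}(\Pi_k-\Pi_{k+1})\,g(S_k).$$
The weights in this sum are positive and add up to $1$, and $-2<g<1$ on $(0,\infty)$.

If $S<1$, the first term exceeds $2$, so $\mathcal M>0$. If $S=64$, then $X=4$ at $c_0$ and $S_0=\frac9{16}$. In that case
$$\mathcal M<\frac{257}{4160}-\frac{16}{25}\cdot\frac{242}{325}+\frac9{25}<0 .$$
In both cases $\dot E_k$ tends to infinity with the sign of $\mathcal M$.

For $h=5$, the function $b$ is $E$ times a positive function near $P_2$. So the derivative in the statement equals $\nu_k\dot E_k+O(1)$, where $\nu_k$ has a positive limit. This proves the lemma. ∎

Thus, for small $\varepsilon$ of either sign, the image of the critical half-line $\{x=y<-1\}$ has points on both sides of the stable set. For $h<5$ this differs from the picture given in [GMS, Section 2.5].

### 3.2. Destruction of the invariant region for $h\ne5$

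*Proof of Theorem C(a).* Take $c=(-2,-2)$ if $\varepsilon<0$, and $c=(-257,-257)$ if $\varepsilon>0$. By Lemma 6, for small $\varepsilon$ a fixed iterate of $c$ has $b<0$, and $b\to0$ as $\varepsilon\to0$. A later iterate is therefore as close as we wish to the segment $\{a=0,\ -2\le b\le-1/\lambda\}$.

For $h=5$ this segment is a compact set outside $\overline\Omega$, so it lies in the basin of $P_1$ [ChM]. A fixed neighbourhood of it lies in the basin of $P_1(h)$ for $h$ near $5$. Hence $c$ belongs to that basin.

By the proof of Theorem B, some $G^n$ maps a point of $\mathcal N$ to $c$ and is a local diffeomorphism there. The implicit function theorem gives $c\in G_h^n(\mathcal N)$ for $h$ near $5$. ∎

### 3.3. Windows of attractors for $h>5$

We rescale a return map, following the classical method for homoclinic tangencies [GS, TY, PT]. For diffeomorphisms, that method produces attractors when $|\lambda\mu|<1$. Here $|\lambda\mu|>3$, and the contraction of area comes from the fold.

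Let $c=(x_c,x_c)$ be the point of Proposition 5, for which $S<1$. Choose $N>N_1$ so large that $G^N(q)$ lies in $\{|a|<1,\ b=0\}$ and Lemma 6 applies to this iterate of $c$. Near $q$ write $G_h^N=(F_1,F_2)$ in the coordinates $(a,b)$.

For $h=5$, the coordinate $b$ is $-R$ times a positive function. By (2), $F_2$ is therefore a positive function times
$$\prod_{j<N}\big((y-x)\circ G^j\big)^2 .$$
Only the factor $j=N_1$ vanishes at $q$, because $\Gamma$ meets the diagonal only at $O$. Hence $F_2=\ell^2$ for $h=5$, where $\ell(q)=0$, and $\partial_b\ell(q)\ne0$ by Proposition 5.

We use $(a,\ell)$ as coordinates near $q$. Then
$$b=\theta(a,\ell),\qquad F_2=\ell^2+\varepsilon\,m(a,\ell,\varepsilon),$$
with $\theta(0,0)=1$ and $\theta_1:=\partial_\ell\theta(0,0)\ne0$.

The number $m_0=m(0,0,0)$ is positive. Indeed, by (2) the function $b\circ G^{N-N_1}$ has zero gradient at $c$. So the dependence on $h$ of the first $N_1$ iterates, and of the chart at $q$, does not contribute to $m_0$. Thus $m_0$ is the derivative computed in Lemma 6.

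The return map $G_h^{N+n}:(a,\ell)\mapsto(\bar a,\bar\ell)$ is given by
$$\bar a=\mu_h^nF_1(a,\ell,\varepsilon),\qquad\theta(\bar a,\bar\ell)=\lambda_h^n\big(\ell^2+\varepsilon\,m(a,\ell,\varepsilon)\big),\tag{13}$$
as long as the last expression is close to $1$.

**Proposition 7.** *After affine changes of $(a,\ell)$ and a reparametrization $\varepsilon=\varepsilon_n(\alpha)$, the map (13) takes the form*
$$(Z,A)\longmapsto(Z^2+\alpha,\ 0)+B_n(Z,A,\alpha),$$
*where $B_n\to0$ in $C^2([-4,4]^3)$. Uniformly for $|\alpha|\le4$,*
$$\varepsilon_n\sim\lambda^{-n}/m_0,\qquad d\varepsilon_n/d\alpha\sim\theta_1^2\lambda^{-2n}/m_0 .$$

*Proof.* Let $a_n(\varepsilon)$ be the small solution of $a=\mu_h^nF_1(a,0,\varepsilon)$. Define
$$M=\lambda_h^n\big(\lambda_h^n\varepsilon\,m(a_n,0,\varepsilon)-\theta(a_n,0)\big).$$
Write $\varepsilon=\lambda^{-n}e$ with $e\in[1/(2m_0),\,2/m_0]$. As functions of $e$, we have $(\lambda_h/\lambda)^n\to1$, $(\mu_h/\mu)^n\to1$ and $a_n\to0$ in $C^3$. So $\lambda^{-n}M\to m_0e-1$ in $C^3$.

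Hence $M$ can be used as the parameter on any fixed bounded interval. There $e\to1/m_0$ in $C^2$, and $d\varepsilon/dM\sim\lambda^{-2n}/m_0$.

Now put $\zeta_n=|\mu|^{n/2}$ and
$$a=a_n+\lambda_h^{-n}\zeta_nA,\qquad\ell=\lambda_h^{-n}Y .$$
For each of $f=F_1,\,m,\,\theta$, define $[f]=\lambda_h^n\big(f(a,\ell,\varepsilon)-f(a_n,0,\varepsilon)\big)$. Taylor's formula with integral remainder gives
$$[f]\longrightarrow\partial_\ell f(0,0,0)\,Y$$
in $C^2$ on bounded sets of $(A,Y,M)$. The equations (13) become
$$\bar A=\mu_h^n\zeta_n^{-1}[F_1],\qquad[\theta](\bar A,\bar Y)=M+Y^2+\lambda_h^n\varepsilon\,[m].$$
Therefore $\bar A\to0$ in $C^2$. By the implicit function theorem, also in $C^2$,
$$\bar Y\longrightarrow\frac{M+\nu Y+Y^2}{\theta_1},\qquad\nu=\frac{\partial_\ell m(0,0,0)}{m_0}.$$
It remains to set $Y=\theta_1Z-\nu/2$ and $\alpha=(M-\nu^2/4+\theta_1\nu/2)/\theta_1^2$. ∎

Since the return maps may fail to be injective, we need a result on chaotic attractors that is valid for endomorphisms. The Main Theorem of Berger [Be] implies the following.

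*There are $b_0,d_0>0$ such that, whenever $B:\mathbb R^3\to\mathbb R^2$ has $C^2$ norm less than $b_0$, the map $(Z,A)\mapsto(Z^2+\alpha,0)+B(Z,A,\alpha)$ has a physical SRB measure for a set of $\alpha\in[-2,1]$ of measure at least $d_0$.*

*Proof of Theorem C(b).* Let $I_{N+n}=5+\varepsilon_n([-4,4])$. Proposition 7 gives the position and length of this interval, and shows that $\varepsilon_n$ is asymptotically affine.

For $\alpha\in[-\frac12,0]$, the map $Z\mapsto Z^2+\alpha$ has a fixed point with multiplier $1-\sqrt{1-4\alpha}\in(-\frac34,0]$. For large $n$ it persists as an attracting fixed point of the return map. The corresponding cycle of $G_h$ passes exactly once near $c$, so its minimal period is $N+n$.

To apply Berger's theorem, choose a diffeomorphism $\Theta:\mathbb R\to(-4,4)$ with bounded first and second derivatives that is the identity on $[-3,3]$. Put
$$B(Z,A,\alpha)=B_n\big(\Theta(Z),\Theta(A),\Theta(\alpha)\big).$$
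For large $n$ we obtain a physical SRB measure of the extended map, for a set of $\alpha\in[-2,1]$ of measure at least $d_0$.

Orbits with $|Z|>3$ escape to infinity, and $|A|$ is small after one step. So the measure is supported where the extended map equals the return map. If $(Z,A)$ lies in its basin for the extended map, then $(Z,\Theta(A))$ lies in its basin for the return map. The latter basin therefore has positive area. Averaging the images of the measure under $G_h^i$, for $0\le i<N+n$, gives a physical SRB measure for $G_h$. ∎

## 4. Conclusions

The Boros–Moll map has entropy at least $\log2$, cycles of every period except $2$, and an unbounded chaotic set whose neighbourhoods spread over the whole invariant region. That region does not survive a small change of $h$. The merging of a critical line with the stable set of $P_2$, singled out in [GMS], also forces an infinite sequence of windows of attractors just above $h=5$. The widths of these windows are of order $(h-5)^2$, which may explain why they were not observed.

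Two questions remain open.

First, we have not proved that $J=\overline\Omega$, which would be the full chaos of the region expected in [GMS]. Theorem B reduces this to showing that the nondegenerate preimages of the single point $(-5,-5)$ are dense in some open set.

Second, we have not proved that windows also accumulate at $h=5$ from below. The argument of Section 3.3 would give them from a transversal crossing of the unstable branch with the diagonal at a point where $\mathcal M<0$.

## 5. Appendix

*Rank-1 preimages.* Let $G_h(\hat x,\hat y)=(x,y)$ with $\hat x+\hat y+2=-t^3$ and $t>0$. The second component of (1) gives $y=\beta(t)$. The first gives $\hat x\hat y=xt^4+h(t^3+2)-9$. Hence
$$\Delta=(\hat y-\hat x)^2=(t^3+2)^2-4xt^4-4h(t^3+2)+36,$$
which is (7). Substituting $x=z-2-\beta(t)$ gives (6).

For $h=5$ this reads $\Delta=4t^4(t^2/4-4/t-x)$. The curve $\Gamma$ is $\{(t^2/4-4/t,\ \beta(t)):t>0\}$, as one sees by taking $t=2X$, and $\Omega$ lies to its left. So $\Delta>0$ on $\Omega$ and $\Delta=0$ on $\Gamma$.

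*Proof of (11).* Put $K_\xi=\coth\xi$, $K_\eta=\coth\eta$ and $T=\tanh\omega$, so that $0\le T<1<K_\xi\le K_\eta$. By (8),
$$\frac{\partial(U,V)}{\partial(\xi,\eta)}=\begin{pmatrix}K_\xi-T&T\\-T&K_\eta+T\end{pmatrix}.$$
Its determinant is
$$K_\xi K_\eta-T(K_\eta-K_\xi)\ \ge\ K_\eta(K_\xi-1)+K_\xi\ \ge\ \max\{1,\ K_\eta(K_\xi-1)\}.$$
The absolute row sums of its adjugate are at most $3K_\eta$. Finally, $\phi(p)$ and $\psi(p)$ are linear functions of $(\xi,\eta)$ of norm $3$. These three facts give (11). ∎
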